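\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\let\leq=\leqslant
\let\geq=\geqslant

\title{{\bf Minimal Graphs in $Nil_3$ over convex domains:\\ existence and a sharp uniqueness criterion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that the Dirichlet problem for minimal graphs in the Heisenberg space $Nil_3$ is solvable for all piecewise continuous data on every convex domain, the half-plane included. We determine exactly the unbounded convex domains on which bounded data have a unique solution. The criterion is the divergence of $\int^\infty dt/w(t)^2$, where $w$ is the width of the domain on either side of a half-line. One side governs the maximum principle and the other the minimum principle. Bounded data have a solution with at least quadratic growth if and only if the domain contains a wedge, of any angle. Finally, on every unbounded convex domain, and in particular on a strip, some continuous data have infinitely many solutions.
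\end{abstract}

\section{Introduction}

This paper deals with the Dirichlet problem for the minimal surface equation in $Nil_3(\tau)$, $\tau>0$, over a convex domain $\Om\neq\R^2$. Nelli, Sa Earp and Toubiana \cite{NST} solved it for arbitrary piecewise continuous data when $\Om$ is not a half-plane. On a half-plane they needed the data to be bounded, or linear near infinity, or odd with a sign condition. Del Prete \cite{DP} extended their theorem to Killing submersions, for domains contained in a strip or in a wedge of angle less than $\pi$.

We first remove this exception. {\em Every piecewise continuous function on the boundary of a half-plane has a minimal extension, and its value at one interior point can be prescribed} (Theorem \ref{T.exist}). By the non existence theorems in \cite[Section 3]{NST}, convexity is then both necessary and sufficient for solvability with all continuous data, among the domains considered there.

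\vskip1.5mm

Secondly, we settle the uniqueness problem for bounded data. In $\R^3$, uniqueness holds on all convex domains other than the half-plane \cite{RS,CK}. In $Nil_3$ two extreme cases were known. Uniqueness fails on wedges, by Cartier \cite[Corollary 3.8]{C} and by \cite{NST}. It holds on domains contained in a strip, by Del Prete \cite[Theorem 5.3, Corollary 5.4]{DP}, who thereby answered two questions of \cite{NST}. For general domains, Manzano and Nelli \cite[Theorem 7]{MN} proved that a non trivial solution with zero boundary values grows at least linearly.

We say that $\Om$ is {\em wide on the right} (on the left) if it contains a half-line such that
\[
\int_0^\infty\frac{dt}{w(t)^2}<\infty ,
\]
where $w(t)$ is the width of $\Om$ to the right (to the left) of the half-line, at distance $t$ from its origin. We prove the following (Theorem \ref{T.unique}). {\em The maximum principle holds on $\Om$ if and only if $\Om$ is not wide on the right, and the minimum principle holds if and only if $\Om$ is not wide on the left. Bounded data have exactly one minimal extension if $\Om$ is wide on neither side, and a continuum of them otherwise.} For example, uniqueness holds on $\{x_2>|x_1|^\alpha\}$, $\alpha\geq1$, exactly when $\alpha\geq2$.

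\vskip1.5mm

Thirdly, we consider growth. In \cite[Theorem 4.4]{NST}, non negative data are extended with at least quadratic growth when $\Om$ is not a half-plane and contains a wedge of angle at least $\pi/2$. We show that no condition on the angle is needed, and that the wedge is necessary: {\em bounded data have an extension with at least quadratic growth if and only if $\Om$ contains a wedge} (Theorem \ref{T.growth}). Outside the case of the half-plane, no extension of bounded data grows faster. For entire graphs, the quadratic upper bound is a recent theorem of Manzano \cite{Ma}.

\vskip1.5mm

Lastly, we answer the remaining question of \cite{NST}, which concerns unbounded data on a strip. {\em On every unbounded convex domain, some continuous data have a continuum of minimal extensions} (Theorem \ref{T.collin}). The Euclidean strip was treated by Collin \cite{Co}, and the idea of using large alternating data is his.

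Our main tool is the conjugate function of Jenkins and Serrin \cite{JS}. In $Nil_3$ its graph is the dual spacelike surface of constant mean curvature of Lee \cite{L}. We also use integral estimates in the style of Collin and Krust \cite{CK} and, on the half-plane, the lines of divergence of Mazet \cite{Mz}; see also \cite{MRR,DMN}. For the Euclidean half-plane we refer to \cite{CK}.

The following questions remain.
\begin{itemize}
\item Suppose that $\Om$ is wide but contains no wedge. Do the extensions of given bounded data depend on finitely many parameters?
\item Does every extension of bounded data over a half-plane grow at most quadratically?
\end{itemize}

\section{$Nil_3(\tau)$ and the minimal surface equation}

\subsection{The Setting}

We identify $Nil_3(\tau)$, $\tau>0$, with $\R^3$ endowed with the metric
\[
dx_1^2+dx_2^2+\big(\tau(x_2dx_1-x_1dx_2)+dx_3\big)^2 .
\]

\begin{definition}
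Let $\Om$ be a convex domain of the $x_1$-$x_2$ plane, with its usual orientation, containing a half-line $\{P+te,\ t\geq0\}$, $|e|=1$. Let $e'$ be the image of $e$ by the clockwise rotation of angle $\pi/2$, and set
\[
w(t)=\sup\{s>0,\ P+te+se'\in\Om\}\in(0,+\infty].
\]
We say that $\Om$ is {\em wide on the right} if $\int_0^\infty w(t)^{-2}dt<\infty$ for some such half-line. Replacing $e'$ by $-e'$ defines {\em wide on the left}.
\end{definition}

A domain containing a wedge is wide on both sides. A strip is wide on neither.

All computations are made in the coordinates $x=\tau x_2$, $y=\tau x_1$, with height $u=\tau x_3$. Thus {\em the right side of the positive $x$ axis is $\{y>0\}$.} We write $r=\sqrt{x^2+y^2}$ and
\[
Gu=(p,q)=(u_x-y,\ u_y+x),\qquad W_u=\sqrt{1+|Gu|^2},\qquad X_u=\frac{Gu}{W_u}.
\]
The graph of $u$ is minimal if and only if
\begin{equation}\label{mse}
\mathcal D(u):=W_u^3\dv X_u=(1+q^2)u_{xx}-2pq\,u_{xy}+(1+p^2)u_{yy}=0 .
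\end{equation}
We then call $u$ a {\em solution}. Affine functions are solutions. The equation is preserved by rotations about the origin, by translations (after adding a suitable linear function to $u$), and by the symmetry
\begin{equation}\label{sym}
u(x,y)\longmapsto-u(x,-y).
\end{equation}
This symmetry exchanges right and left, and it turns upper bounds into lower bounds.

\begin{definition}
A function $\varphi$ on $\partial\Om$ is {\em piecewise continuous} if it is continuous outside a closed discrete set and has finite one-sided limits everywhere. A {\em minimal extension} of $\varphi$ is a solution $u$ in $\Om$ whose limit values at each boundary point lie between the two one-sided limits of $\varphi$ at that point.
\end{definition}

In particular, a minimal extension is bounded on bounded sets, and it takes the value $\varphi$ continuously wherever $\varphi$ is continuous. We use two facts from \cite{NST}.
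\begin{itemize}
\item On a bounded convex domain, every piecewise continuous function has a unique minimal extension \cite[Theorem 4.1]{NST}.
\item A locally uniformly bounded sequence of solutions has a subsequence converging in $C^2_{loc}$ to a solution \cite[Section 4.1]{NST}.
\end{itemize}

\subsection{Flux and Comparison}

Set $N_u=(X_u,1/W_u)$, a unit vector of $\R^3$. We have the well known identity (see \cite[Lemma 2.7]{DMN})
\begin{equation}\label{mono}
(X_u-X_v)\cdot\nabla(u-v)=\tfrac12(W_u+W_v)|N_u-N_v|^2\geq|X_u-X_v|^2 .
\end{equation}
A solution $u$ on a convex domain $D$ has a {\em conjugate function} $\psi_u$, defined up to a constant by
\begin{equation}\label{conj}
W_u\nabla\psi_u=(q,-p)=(x,y)+(u_y,-u_x).
\end{equation}
It satisfies $1-|\nabla\psi_u|^2=W_u^{-2}$, so it extends to a $1$-Lipschitz function on $\overline D$. For $u=0$ we take $\psi_0=\sqrt{1+r^2}$.

Orient $\partial D$ counterclockwise in the $(x,y)$ plane. For a $1$-Lipschitz function $\psi$, the outward flux of $(-\psi_y,\psi_x)$ is the measure $d\lambda=-d\psi$ on $\partial D$, and $|d\lambda|\leq ds$. When $\psi=\psi_u$ this vector field is $X_u$, and we write $\lambda_u$. Suppose that $D$ is bounded, and that $\chi$ is bounded, locally Lipschitz in $D$, and continuous up to $\partial D$ except at finitely many points. Then
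\begin{equation}\label{stokes}
\int_D(-\psi_y,\psi_x)\cdot\nabla\chi=\int_{\partial D}\chi\,d\lambda .
\end{equation}
Here the left side is the limit of the integrals over homothetic copies of $D$ increasing to $D$, and the formula follows from the divergence theorem on these copies.

\begin{lemma}\label{L.comp}
Let $D$ be a domain with non discrete boundary, and let $\mathcal D(u)\geq0\geq\mathcal D(v)$ in $D$. Assume that $u-v$ is bounded above, and that $\limsup(u-v)\leq0$ at the points of $\partial D$ outside a closed discrete set $Z$. Then $u\leq v$.
\end{lemma}

\begin{proof}
Let $\chi=(u-v-\eps)_+\leq K$ and $Y=X_u-X_v$. Let $\zeta$ be Lipschitz with compact support in $\R^2\setminus Z$. Testing $\dv Y\geq0$ with $\zeta^2\chi$, and using \eqref{mono} and the Cauchy--Schwarz inequality, we get
\[
\int_{\{\chi>0\}}\zeta^2|Y|^2\leq4K^2\int|\nabla\zeta|^2 .
\]
With logarithmic cut-off functions, $\zeta\to1$ outside $Z$ and the right side tends to $0$. Hence $\nabla\chi=0$, and $\chi=0$.
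\end{proof}

\begin{lemma}\label{L.flux}
Let $u>v$ be solutions on a convex domain $D$, with $u-v$ vanishing continuously on an open subset $\Gamma\neq\emptyset$ of $\partial D$. Then $f=\psi_u-\psi_v$ is non decreasing along $\Gamma$. If $\Gamma=\partial D$, then $df$ does not vanish identically on $\Gamma$.
\end{lemma}

\begin{proof}
Let $Y=X_u-X_v$ and $K>0$. Let $\zeta\geq0$ be Lipschitz, with compact support meeting $\partial D$ only in $\Gamma$. Formulas \eqref{mono} and \eqref{stokes}, with $\chi=\zeta^2(1-(u-v)/K)_+$, give
\[
\int_\Gamma\zeta^2df\geq\int_{\{u-v<K\}}\Big(\frac{\zeta^2|Y|^2}{K}-2\zeta|\nabla\zeta||Y|\Big).
\]
Letting $K\to0$ proves the first assertion. If $\Gamma=\partial D$ and $df=0$, take $K=1$. As in Lemma \ref{L.comp}, we find $\nabla(u-v)=0$ on $\{u-v<1\}$. Then $u=v$ near $\partial D$, a contradiction.
\end{proof}

\subsection{Height Estimates and Compactness}

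\begin{lemma}\label{L.height}
Let $u$ be a bounded solution on a domain $D\subset(-R,R)\times(-w,w)$, $R\geq1$.
\begin{enumerate}
\item[\rm(A)] If $\limsup u\leq M$ on $\partial D\setminus\{x=R\}$, then
$u\leq M+Rw\big(1+20\log\frac{2R}{R-x}\big)$.
\item[\rm(B)] If $R$ is large in terms of $w$, and $\limsup u\leq M$ on $\partial D\setminus\{|x|=R\}$, then $u\leq M+C(w,R,R')$ for $|x|\leq R'<R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{L.comp}, it suffices to find suitable supersolutions $S$ tending to $+\infty$ on the excluded sides.

(A) Let $S=\frac Rw(w^2-y^2)+20Rw\log\frac{2R}{R-x}\geq0$. Then $S_x\geq10w$, so $p\geq S_x/2$. Moreover $1+q^2\leq10R^2$ and $S_{xx}=S_x^2/(20Rw)$. Therefore
\[
\mathcal D(S)\leq\frac{R}{2w}S_x^2-\frac{2R}{w}p^2\leq0 .
\]

(B) Let $\eps=\pi/(2R)$ and $S=-xy-e^{2y}-\eps^{-1}\log\cos\eps x$. Then $p=\tan\eps x-2y$ and $q=-2e^{2y}$. Since $2|p|\leq1+p^2$,
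\[
\mathcal D(S)\leq\eps(1+4e^{4y})(1+\tan^2\eps x)-2e^{2y}(1+p^2).
\]
This is negative for $|y|\leq w$ when $\eps$ is small.
\end{proof}

Let $\Om\neq\R^2$ be an unbounded convex domain that is not a half-plane. After a rotation it is in {\em normal position}: $\Om+(t,0)\subset\Om$ for $t\geq0$, and either $\Om$ is a horizontal strip, or all the sets $\Om\cap\{x<R\}$ are bounded. On $\Om\cap\{|x|<R\}$ we then have $|y|=O(R)$, and $|y|=o(R)$ if $\Om$ contains no wedge. For large $n$ we set
\[
\Om_n=\Om\cap\{|x|<n\},\qquad\gamma_n=\Om\cap\{|x|=n\}.
\]

Now let $\Om\neq\R^2$ be any unbounded convex domain. Let $D_n\subset\Om$ be bounded convex domains that eventually contain each bounded subset of $\Om$. An {\em approximating sequence} for $\varphi$ is a sequence of minimal extensions $u_n$ over $D_n$ of data equal to $\varphi$ on $\partial D_n\cap\partial\Om$.

\begin{lemma}\label{L.compact}
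If an approximating sequence for $\varphi$ is uniformly bounded on bounded subsets of $\Om$, then a subsequence converges to a minimal extension of $\varphi$. The bound holds automatically if $\Om$ is not a half-plane.
\end{lemma}

\begin{proof}
A subsequence converges in $\Om$ to a solution. Let $B$ be a disk centered on $\partial\Om$, and let $|u_n|\leq M$ on $\Om\cap B$. By Lemma \ref{L.comp}, $u_n$ lies between the two minimal extensions over $\Om\cap B$ of the data equal to $\varphi$ on $\partial\Om\cap B$ and to $\pm M$ elsewhere. Hence the limit has the required behavior on $\partial\Om\cap B$. The last assertion follows from Lemma \ref{L.height} and \eqref{sym}.
\end{proof}

\begin{lemma}\label{L.lift}
Let $\Om\neq\R^2$ be an unbounded convex domain that is not a half-plane, and let $\varphi$ be piecewise continuous.
\begin{enumerate}
\item[\rm(A)] Let $v>0$ be a solution on an open set $\Om'\subset\Om$, vanishing continuously on $\partial\Om'$ and extended by $0$ outside. If $\varphi\geq-M$, then $\varphi$ has a minimal extension $u\geq v-M$.
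\item[\rm(B)] If $\varphi$ has two different minimal extensions, it has a continuum of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) Let $u_n$ be the extension over $\Om_n$ with data $\varphi$ on $\partial\Om$ and $v-M$ on $\gamma_n$. Lemma \ref{L.comp} gives first $u_n\geq-M$, and then $u_n\geq v-M$. We conclude by Lemma \ref{L.compact}.

(B) Let $t$ lie between the two different values that the extensions take at some point $P_0$. Solve on $\Om_n$ with data $\varphi$ on $\partial\Om$ and a constant $s$ on $\gamma_n$. By Lemma \ref{L.comp}, the value at $P_0$ is continuous in $s$, at least $t$ for $s$ large, and at most $t$ for $-s$ large. So there is an approximating sequence with $u_n(P_0)=t$, and Lemma \ref{L.compact} applies.
\end{proof}

\subsection{Examples of Entire Minimal Graphs}\label{S.ex}

\noindent{\bf 1.} The functions $-x(y-y_0)$ and
\begin{equation}\label{fmp}
v_k=-xy+k\int_0^y\sqrt{1+4t^2}\,dt,\qquad k\in\R,
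\end{equation}
are solutions. Their graphs are invariant surfaces of Figueroa, Mercuri and Pedrosa \cite{FMP}.

\medskip

\noindent{\bf 2.} The next example is dual to a surface of revolution with lightlike axis in Minkowski space; such surfaces were classified by Hano and Nomizu \cite{HN}. For $a>1$ set
\[
m(a)=\frac a{a^2-1},\qquad b(a)=\int_a^\infty m(t)^2dt .
\]
Since $(m-b)'=-m^2/a^2$, we have $0<b<m$. Define coordinates $(a,s)\in(1,\infty)\times\R$ on the plane by
\[
y=sa,\qquad 2x=s^2a+b-a .
\]
For fixed $y$, the function $2x=y^2/a+b-a$ has negative derivative in $a$, and it decreases from $+\infty$ to $-\infty$. So these are global coordinates, and $a\to1$ as $x\to+\infty$ with $y$ fixed. Set
\[
U=\frac{s^3}6+\frac s2\big(1+a(m-b)\big).
\]
Using $dx=sa\,ds+\frac12(s^2-m^2-1)da$ and $dy=a\,ds+s\,da$, one checks that
\[
U_x=\frac sa,\qquad U_y=\frac12\Big(m-b+\frac{1-s^2}a\Big).
\]
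Since $a-1/a=1/m$, it follows that
\[
(q,-p)=\Big(\frac{s^2+m^2-1}{2m},\frac sm\Big),\qquad W_U=\frac{s^2+m^2+1}{2m},\qquad\frac{q\,dx-p\,dy}{W_U}=d(x+a).
\]
The last form is closed. Hence $U$ is an entire solution, with $\psi_U=x+a$. It is positive for $y>0$.

\begin{lemma}\label{L.U}
In the region $\{0<y\leq x,\ y^2>8x\}$ we have
\[
U\leq14\,\frac{x^3}{y^3},\qquad W_U\geq\frac{3x}4,\qquad|\psi_U-\psi_0|\leq\frac1x .
\]
Moreover, for any $C^1$ function $u$, the second component of $Y=X_U-X_u$ satisfies
\begin{equation}\label{Y2}
|Y_2|\leq\delta^2+4\delta\,\frac yx,\qquad\text{where }\delta=|N_U-N_u| .
\end{equation}
\end{lemma}

\begin{proof}
If $a\leq2$, then $2x>y^2/2-2$, which is impossible in this region. So $a>2$, and $0<ab<am<4/3$. The identity $(x+a)^2-r^2=ab$ gives the estimate of $\psi_U$, and also $a>r-x\geq y^2/(3x)$. Since $b<a$, we have $a<y^2/(2x)$. Thus
\[
2\leq2x/y<s<3x/y .
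\]
Consequently $U\leq s^3/2\leq14x^3/y^3$ and $W_U\geq\frac38s^2a\geq\frac34x$.

The components of $N_U=(n_1,n_2,n_3)$ satisfy $|n_1|\leq2/s\leq y/x$, $n_2\geq3/5$ and $0<n_3\leq y/x$. From $(N_U-N_u)\cdot N_U=\delta^2/2$ we get $\frac35|Y_2|\leq\delta^2/2+2\delta y/x$, which gives \eqref{Y2}.
\end{proof}

\section{Non existence Results in $Nil_3(\tau)$}

\begin{theo}\label{T.non}
Let $\Om$ be an unbounded convex domain that is not wide on the right. Then there is no positive solution in $\Om$ with zero boundary values.
\end{theo}

\begin{proof}
Suppose that $u$ is such a solution, and set $\psi=\psi_u$, $W=W_u$, $f=\psi-\psi_0$. The domain contains no wedge. We put it in normal position. For large $x$, its boundary consists of a lower and an upper graph, both of size $o(x)$. The upper one is $y=w(x)$, with $w$ concave and non decreasing. By Lemma \ref{L.flux}, as $x$ increases, $f$ is non decreasing on the lower graph and non increasing on the upper one.

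\medskip

\noindent{\bf Step 1.} {\em A lower bound for $\psi$.}

Let $\alpha\in(-\infty,+\infty]$ be the limit of $f$ along the lower graph. For $P=(x,y)\in\overline\Om$ and $P'$ on that graph,
\[
\psi(P)\geq f(P')+\psi_0(P')-|P'-P| .
\]
The right side tends to $\alpha+x$ as $P'\to\infty$. So $\alpha$ is finite, and we may normalize $\alpha=0$. Then
\begin{equation}\label{busemann}
\psi\geq x\quad\text{on }\overline\Om .
\end{equation}

Let $\beta$ be the limit of $f$ along the upper graph. If $w$ is bounded, \eqref{busemann} gives $\beta\geq\alpha$. When $\Om$ is a strip, this inequality and its analogue at the other end show that $\int_{\partial\Om}df\leq0$, contrary to Lemma \ref{L.flux}. So $\Om$ is not a strip, $\partial\Om$ is connected, and Lemma \ref{L.flux} gives $\beta<0$. Therefore $w\to+\infty$, and the hypothesis on $\Om$ reads
\begin{equation}\label{div}
\int^\infty\frac{dx}{w(x)^2}=\infty .
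\end{equation}

Since $w$ is concave, unbounded and $o(x)$, the ratio $w(x)/x$ is eventually strictly decreasing. We use polar coordinates $(r,\vartheta)$. For small $\vartheta>0$, the half-line of angle $\vartheta$ leaves $\Om$ through the upper graph at $r=\rho(\vartheta)$, and $\rho$ increases to $+\infty$ as $\vartheta\downarrow0$. There is a constant $C_0$ such that $(r,\vartheta)\in\Om$ whenever $C_0/\vartheta\leq r<\rho(\vartheta)$. Set
\[
c(\vartheta)=\rho(\vartheta)-\psi(\rho(\vartheta),\vartheta).
\]
This is the value of $-f-(\psi_0-r)$ at the exit point. Hence $c(\vartheta)$ increases as $\vartheta\downarrow0$, and $c(\vartheta)\geq c_0>0$ for small $\vartheta$. By the Lipschitz property and \eqref{busemann},
\begin{equation}\label{ray}
\psi(r,\vartheta)\geq r-c(\vartheta),\qquad c(\vartheta)\leq\tfrac12\vartheta^2\rho(\vartheta).
\end{equation}

\medskip

\noindent{\bf Step 2.} {\em There is a constant $C$ such that, for small $\theta>0$,}
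\begin{equation}\label{key}
\frac1{\theta^2\rho(\theta)}\leq C\theta^{2/5}+C\Big(\frac1{c(2\theta)}-\frac1{c(\theta)}\Big).
\end{equation}

Write $\Lambda=\theta^2\rho(\theta)$ and $c=c(2\theta)$, and set
\[
\delta=10^{-5}\,\frac{c^2}\Lambda,\qquad\mu=\frac{40\,\delta}{\theta^2},\qquad r_0=\frac c{4\theta^2}.
\]
By \eqref{ray}, $c\leq2\theta^2\rho(2\theta)\leq2\Lambda$. Thus $\delta\leq2\cdot10^{-5}c$ and $\mu\leq r_0\leq\rho(2\theta)/2$. If $c(\theta)\geq c+\delta$, the difference in \eqref{key} is at least $\delta/(2c^2)$, and \eqref{key} holds. We may therefore assume that
\[
c\leq c(\vartheta)\leq c+\delta\quad\text{for }\theta\leq\vartheta\leq2\theta .
\]

Since $r_0\geq C_0/\theta$ for small $\theta$, the region
\[
D=\{\theta<\vartheta<2\theta,\ r_0<r<\rho(\vartheta)\}
\]
lies in $\Om$. Let $F$ be the point at distance $\mu$ from the origin, in the direction opposite to $\vartheta=3\theta/2$. For $P=(r,\vartheta)$, put $t=\vartheta-3\theta/2$ and
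\[
g(r,\vartheta)=r+\mu-|P-F|=\frac{2r\mu(1-\cos t)}{r+\mu+|P-F|}.
\]
Then
\begin{equation}\label{g}
\frac r{r+\mu}\,\mu(1-\cos t)\leq g\leq\mu(1-\cos t).
\end{equation}
The function $\Phi=|P-F|-\mu-c+\delta=r-g-c+\delta$ is $1$-Lipschitz. We use the test function $\zeta=(\Phi-\psi)_+$. By \eqref{ray},
\begin{equation}\label{zeta}
\Phi-\psi\leq c(\vartheta)-c+\delta-g,\quad\text{with equality when }r=\rho(\vartheta).
\end{equation}
We deduce four properties of $\zeta$ on $\overline D$.
\begin{itemize}
\item $\zeta=0$ when $|t|=\theta/2$. Indeed, there $g\geq\frac\mu2\cdot\frac{\theta^2}{10}=2\delta$.
\item $\zeta=0$ when $r=r_0$. Indeed, \eqref{busemann} gives $\Phi-\psi\leq2\theta^2r_0-c+\delta<0$.
\item $\zeta(\rho(\vartheta),\vartheta)\geq\delta-\mu t^2/2\geq\delta/2$ when $|t|\leq\theta/7$.
\item $\zeta(r,\vartheta)\leq\zeta(\rho(\vartheta),\vartheta)+\mu^2\theta^2/(8r)$, by \eqref{g} and \eqref{zeta}.
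\end{itemize}
Integrating by parts along each half-line, we obtain
\begin{align}
\int_Dr\zeta_r\,dx\,dy&=\int_\theta^{2\theta}\Big(r_0^2\,\zeta(\rho,\vartheta)+\int_{r_0}^\rho2r\big(\zeta(\rho,\vartheta)-\zeta(r,\vartheta)\big)dr\Big)d\vartheta\notag\\
&\geq\frac{\delta\theta r_0^2}7-\frac{\mu^2\theta\Lambda}4=\frac\delta{\theta^3}\Big(\frac{c^2}{112}-400\,\delta\Lambda\Big)\geq\frac{\delta c^2}{250\,\theta^3}.\label{lower}
\end{align}

We now bound the same integral from above. The function $(u-\eps)_+$ vanishes near $\partial D\cap\partial\Om$, and $\zeta$ vanishes on the rest of $\partial D$. Hence the integral of $(u_y,-u_x)\cdot\nabla\zeta$ over $D\cap\{u>\eps\}$ is zero. By \eqref{conj},
\[
\int_{D\cap\{u>\eps\}}r\zeta_r=\int_{D\cap\{u>\eps\}}W\,\nabla\psi\cdot\nabla\zeta .
\]
Where $\zeta>0$, the last integrand is at most $W|\nabla\psi|(1-|\nabla\psi|)\leq1/W$. Letting $\eps\to0$ gives $\int_Dr\zeta_r\leq\int_DW^{-1}$.

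Next, $W^{-2}\leq2(1-\psi_r)$. The function $\psi-r$ is bounded above on $\Om$ and $c\geq c_0$, so
\[
\int_{r_0}^{\rho(\vartheta)}(1-\psi_r)\,dr=c(\vartheta)+\psi(r_0,\vartheta)-r_0\leq Cc .
\]
The Cauchy--Schwarz inequality on each half-line yields
\[
\int_Dr\zeta_r\leq C\theta\rho(\theta)^{3/2}c^{1/2}=C\Lambda^{3/2}c^{1/2}\theta^{-2}.
\]
Comparing with \eqref{lower}, we get $c^{7/2}\leq C\theta\Lambda^{5/2}$. Hence $1/\Lambda\leq C\theta^{2/5}$, and \eqref{key} is proved.

\medskip

\noindent{\bf Step 3.} {\em Conclusion.}

Apply \eqref{key} to $\theta_k=2^{-k}$. The last terms telescope, so $\sum1/(\theta_k^2\rho(\theta_k))<\infty$. Let $\xi_k=\rho(\theta_k)\cos\theta_k$. For $\xi_k\leq x\leq\xi_{k+1}$ we have $w(x)\geq\theta_{k+1}x$. Therefore
\[
\int_{\xi_k}^{\xi_{k+1}}\frac{dx}{w^2}\leq\frac4{\theta_k^2\,\xi_k}.
\]
Summing over $k$ contradicts \eqref{div}.
\end{proof}

\section{Existence Results in $Nil_3(\tau)$}

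\subsection{Arbitrary Data on Convex Domains}

\begin{theo}\label{T.exist}
Let $\Om\neq\R^2$ be a convex domain. Every piecewise continuous function $\varphi$ on $\partial\Om$ has a minimal extension. If $\Om$ is a half-plane, then for every $P_0\in\Om$ and $t\in\R$ there is a minimal extension $u$ with $u(P_0)=t$.
\end{theo}

\begin{proof}
When $\Om$ is not a half-plane this is \cite[Theorems 4.1 and 4.3]{NST}; see also Lemma \ref{L.compact}. So we may assume that $\Om=\{y>0\}$.

Solve on the half-disk $\Om\cap\{r<n\}$ with data $\varphi$ on the diameter and a constant $s$ on the arc. The value at $P_0$ is continuous in $s$. Comparison with the functions $\pm(Ky-\sup_{[-n,n]}|\varphi|)$, $K>0$, shows that it tends to $\pm\infty$ with $s$. Hence there is an approximating sequence with $u_n(P_0)=t$. We write $W_n,X_n,\psi_n$ for the associated quantities, and we pass freely to subsequences.

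We claim that $W_n$ is uniformly bounded on compact subsets of $\Om$. Suppose instead that $P_n\to P\in\Om$, $W_n(P_n)\to\infty$, and $X_n(P_n)\to\xi$, a unit vector. Let $L$ be the intersection of $\Om$ with the line through $P$ orthogonal to $\xi$.

\medskip

\noindent{\bf Claim 1.} {\em For each compact segment $\sigma\subset L$ and each $h\in\R$, there are arcs $\sigma_n$ converging to $\sigma$ in $C^1$, on which $u_n-u_n(P_n)\to h$ and $X_n\to\xi$ uniformly.}

Minimal graphs are stable, because $1/W_n$ is a positive Jacobi function. By the curvature estimate for stable surfaces \cite{RST}, their second fundamental forms are uniformly bounded over each compact subset of $\Om$. So the graphs of $u_n-u_n(P_n)$, based at $(P_n,0)$, subconverge smoothly to a connected minimal surface that has no boundary over $\Om$. Its angle function is a non negative Jacobi function vanishing at the base point, so it vanishes identically. The limit is therefore $L\times\R$, and we approximate the curve $\sigma\times\{h\}$.

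\medskip

\noindent{\bf Claim 2.} {\em Let $A\subset\overline\Om$ be a convex quadrilateral with opposite sides $\sigma_0\subset\partial\Om$ and $\sigma\subset L$, and other sides $\sigma',\sigma''$. Assume either that $u_n(P_n)$ is bounded below and $\xi$ points into $A$ along $\sigma$, or that $u_n(P_n)$ is bounded above and $\xi$ points out of $A$. Then}
\begin{equation}\label{js}
|\sigma_0|+|\sigma|\leq|\sigma'|+|\sigma''| .
\end{equation}

Consider the first case. Let $v=Ky+M$, where $K>0$ and $M>\sup|\varphi|$ near $\sigma_0$. By Claim 1 with $h$ large, we can replace $\sigma$ by arcs $\sigma_n$ on which $u_n\geq v+1$. Call $A_n$ the resulting regions, and $\nu$ the outer normal. The function $\chi=\min\{(u_n-v)_+,1\}$ vanishes near $\sigma_0$ and equals $1$ on $\sigma_n$. By \eqref{mono},
\[
0\leq\int_{\partial A_n}\chi\,(X_n-X_v)\cdot\nu\leq\int_{\sigma_n}(X_n-X_v)\cdot\nu+\int_{\partial A_n\setminus(\sigma_0\cup\sigma_n)}(1-X_v\cdot\nu).
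\]
Let $n\to\infty$. Since $\dv X_v=0$, we obtain
\[
0\leq-|\sigma|+|\sigma'|+|\sigma''|+\int_{\sigma_0}X_v\cdot\nu .
\]
As $K\to\infty$ the last integral tends to $-|\sigma_0|$, which proves \eqref{js}. In the second case we use $v=-Ky-M$ and $\chi=\min\{(v-u_n)_+,1\}$.

\medskip

Along a subsequence, $u_n(P_n)$ is bounded above or below. Suppose that $\overline L$ meets $\partial\Om$. On the appropriate side of $L$, we can let $A$ degenerate to a triangle with a vertex at the meeting point. Then \eqref{js} contradicts the strict triangle inequality. Hence $L$ is a full line $\{y=y_1\}$.

After normalization, $\psi_n$ converges to a $1$-Lipschitz function $\psi$ on $\overline\Om$. By Claim 1, $\psi=\pm x+c$ on $L$, for some constant $c$. For any $Q\in\Om$,
\[
|\psi(Q)-\psi(x',y_1)|\leq|Q-(x',y_1)| .
\]
Letting $x'\to+\infty$ and $x'\to-\infty$ shows that $\psi=\pm x+c$ on all of $\Om$.

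It follows that $W_n(P_0)\to\infty$. Otherwise, by the curvature estimate, a subsequence of $W_n$ would be bounded on a fixed disk around $P_0$, and $|\nabla\psi|$ would be less than $1$ there. So all the above applies with $P_n=P_0$. The corresponding line is horizontal, and $u_n(P_0)=t$ is bounded on both sides. Thus \eqref{js} holds for all rectangles between this line and $\partial\Om$. This is false for long rectangles, and the gradient bound is proved.

Since $u_n(P_0)=t$, the sequence $u_n$ is bounded on compact subsets of $\Om$. Lemma \ref{L.height}(B), applied on $(-R,R)\times(0,1)$, extends the bound up to $\partial\Om$. We conclude by Lemma \ref{L.compact}.
\end{proof}

\subsection{Wide Domains and the Uniqueness Criterion}

\begin{prop}\label{P.wide}
A convex domain $\Om$ that is wide on the right contains a convex domain $\Om'$ carrying an unbounded positive solution with zero boundary values.
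\end{prop}

\begin{proof}
Rotate so that the half-line in the definition has the direction of the positive $x$ axis. For large $x$, let $w(x)$ be the smaller of $x$ and $\sup\{y,\ (x,y)\in\Om\}$. This function is concave and non decreasing, and $\int^\infty w^{-2}dx<\infty$. Hence $x/w^2\to0$, and $w'\leq2w/x$ for large $x$. For suitable $x_0>0$ and $y_0\geq0$, the convex domain
\[
\Om'=\{x>x_0,\ y_0<y<w(x)\}
\]
lies in $\Om$.

Let $U$ be the solution of Section \ref{S.ex}. Let $u_n$ be the minimal extension over $D_n=\Om'\cap\{x<n\}$ of the data $U$ on $\{x=n\}$ and $0$ elsewhere. By Lemma \ref{L.comp} and the strong maximum principle, $0\leq u_n<U$ in $D_n$. A subsequence converges to a solution $u\geq0$ in $\Om'$ with zero boundary values. It suffices to show that $u\not\equiv0$. Indeed, $u$ is then positive, and it is unbounded by Lemma \ref{L.comp}. Set
\[
g_n=\psi_{u_n}-\psi_U,\qquad\bar g_n(x)=4\int_{1/2}^{3/4}g_n(x,tw(x))\,dt .
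\]

\noindent{\bf Claim.} {\em For $R$ large and $n>R$, with $C$ independent of $R$ and $n$,}
\begin{equation}\label{osc}
\int_R^{\min(2R,n)}|\bar g_n'|\,dx\leq C\,\frac R{w(R)^2}.
\end{equation}

Write $\omega=w(R)$, $Y=X_U-X_{u_n}$ and $\delta=|N_U-N_{u_n}|$. Consider
\[
Q=\{R\leq x\leq2R,\ \tfrac12w\leq y\leq\tfrac34w\},\qquad Q'=\{\tfrac12R<x<4R,\ \tfrac14w<y<w\}.
\]
On $Q'$, $w(x)$ is comparable to $\omega$. For large $R$, $Q'$ lies in $\Om'$ and in the region of Lemma \ref{L.U}. Thus $M:=\sup_{Q'}U\leq CR^3/\omega^3$. Choose a Lipschitz function $0\leq\eta\leq1$, equal to $0$ on $Q$ and to $1$ outside $Q'$, with $|\eta_x|\leq C/R$ and $|\eta_y|\leq C/\omega$.

For $\eps>0$, the set
\[
E=\{P\in Q'\cap D_n,\ U-u_n-M\eta>\eps\}
\]
is relatively compact in $Q'\cap D_n$. Since $\dv Y=0$, we have $\int_EY\cdot\nabla(U-u_n)=M\int_EY\cdot\nabla\eta$. By \eqref{mono} and Lemma \ref{L.U}, this gives
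\[
R\int_E\delta^2\leq CM\int_E\Big(\frac\delta R+\frac{\delta^2}\omega\Big).
\]
Now $M/\omega\leq CR\,(R/\omega^2)^2=o(R)$, so the last term can be absorbed on the left. By the Cauchy--Schwarz inequality, $\int_E\delta^2\leq C(M/R^2)^2|Q'|$. Letting $\eps\to0$, we obtain
\[
\int_{Q\cap D_n}\delta^2\leq C\frac{R^3}{\omega^5},\qquad\int_{Q\cap D_n}\delta\leq C\frac{R^2}{\omega^2}.
\]
We have $\nabla g_n=(-Y_2,Y_1)$ and $w'\leq C\omega/R$. By \eqref{Y2}, the left side of \eqref{osc} is at most
\[
\frac C\omega\int_{Q\cap D_n}\Big(\delta^2+\frac\omega R\,\delta\Big)\leq C\Big(\frac{R^3}{\omega^6}+\frac R{\omega^2}\Big).
\]
Since $R/\omega^2\to0$, the Claim follows.

\medskip

Summing \eqref{osc} over $R,2R,4R,\dots$, we get
\[
|\bar g_n(n)-\bar g_n(R)|\leq C\int_{R/2}^\infty\frac{dx}{w^2}.
\]
On the side $\{x=n\}$, Lemma \ref{L.flux} shows that $g_n$ is non increasing in $y$. Hence $g_n(n,y_0)\geq\bar g_n(n)$. On the side $\{y=y_0\}$ we have $g_n=(\psi_{u_n}-x)-a$, where $\psi_{u_n}-x$ is non increasing in $x$ and $a>1$. Hence $g_n(R,y_0)\geq g_n(n,y_0)-(a(R,y_0)-1)$. Altogether,
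\begin{equation}\label{gap}
g_n(R,y_0)-\bar g_n(R)\geq-\big(a(R,y_0)-1\big)-C\int_{R/2}^\infty\frac{dx}{w^2}.
\end{equation}
The right side does not depend on $n$, and it tends to $0$ as $R\to\infty$.

Suppose that $u\equiv0$. Then, up to constants, $g_n\to\psi_0-\psi_U$ uniformly on compact subsets of $\overline{\Om'}$. As $R\to\infty$, this limit function tends to $-1$ at $(R,y_0)$. By Lemma \ref{L.U}, it tends to $0$ at $(R,tw(R))$, uniformly for $\frac12\leq t\leq\frac34$. Letting $n\to\infty$ and then $R\to\infty$ in \eqref{gap} gives $-1\geq0$, which is absurd.
\end{proof}

We say that the {\em maximum principle} holds on $\Om$ if, for every $M$, every minimal extension of data $\varphi\leq M$ satisfies $u\leq M$. The {\em minimum principle} is defined in the same way.

\begin{theo}\label{T.unique}
Let $\Om\neq\R^2$ be an unbounded convex domain.
\begin{enumerate}
\item[\rm(A)] The maximum principle holds on $\Om$ if and only if $\Om$ is not wide on the right. The minimum principle holds if and only if $\Om$ is not wide on the left.
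\item[\rm(B)] Let $\varphi$ be bounded and piecewise continuous. If $\Om$ is wide on neither side, $\varphi$ has exactly one minimal extension. Otherwise it has a continuum of minimal extensions.
\end{enumerate}
\end{theo}

\begin{proof}
A half-plane is wide on both sides, and the conclusions then follow from Theorem \ref{T.exist}. We assume that $\Om$ is not a half-plane.

(A) Suppose that $\varphi\leq M$ has an extension $u$ with $\{u>M\}\neq\emptyset$. Apply Lemma \ref{L.lift}(A) with zero data to $v=u-M$ on this set. We get a non negative, non zero solution in $\Om$ with zero boundary values. It is positive by the strong maximum principle, so $\Om$ is wide on the right by Theorem \ref{T.non}. Conversely, if $\Om$ is wide on the right, Proposition \ref{P.wide} and Lemma \ref{L.lift}(A) give an extension of the zero data that is not bounded above. The second assertion follows from \eqref{sym}.

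(B) The approximating sequence with data $0$ on $\gamma_n$ produces a bounded extension of $\varphi$. By Lemma \ref{L.comp}, it is the only bounded one. If $\Om$ is wide on neither side, all extensions are bounded, by (A). Otherwise we may assume, by \eqref{sym}, that $\Om$ is wide on the right. Proposition \ref{P.wide} and Lemma \ref{L.lift}(A) then give an unbounded extension, and Lemma \ref{L.lift}(B) gives a continuum.
\end{proof}

\begin{remark}
The parabolic region $\{x_2>x_1^2\}$ is wide on neither side. If the width on the right is comparable to $\sqrt t\,(\log t)^\beta$, the maximum principle holds exactly when $\beta\leq1/2$. On $\{x_1>0,\ x_2>x_1^{3/2}\}$ the minimum principle holds and the maximum principle fails.
\end{remark}

\subsection{Quadratic Growth}

Let $m_u(R)$ be the supremum of $|u|$ on $\Om\cap\{r<R\}$. We say that $u$ has {\em at least quadratic growth} if $\liminf_{R\to\infty}m_u(R)/R^2>0$. By the maximum principle on bounded domains, this agrees with the definition in \cite{NST}.

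\begin{theo}\label{T.growth}
Let $\Om\neq\R^2$ be an unbounded convex domain, and let $\varphi$ be piecewise continuous.
\begin{enumerate}
\item[\rm(A)] If $\varphi$ is bounded, it has a minimal extension with at least quadratic growth if and only if $\Om$ contains a wedge.
\item[\rm(B)] If $\Om$ contains a wedge and is not a half-plane, such an extension exists as soon as $\varphi$ is bounded below or bounded above.
\item[\rm(C)] If $\varphi$ is bounded and $\Om$ is not a half-plane, every minimal extension satisfies $m_u(R)=O(R^2)$. If moreover $\Om$ contains no wedge, then $m_u(R)=o(R^2)$.
\end{enumerate}
\end{theo}

\begin{proof}
(C) On a strip, $u$ is bounded by Theorem \ref{T.unique}. Otherwise, put $\Om$ in normal position and apply Lemma \ref{L.height}(A), together with \eqref{sym}, on $\Om\cap\{x<2R\}$. There we can take $w=O(R)$, and $w=o(R)$ if $\Om$ contains no wedge.

(B) By \eqref{sym} we may assume that $\varphi\geq-M$. After a rotation, $\Om$ contains $\{x>k,\ |y|<x/k\}$ for some large $k$. For $y<0$, the solution \eqref{fmp} satisfies
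\[
|y|\big(x-k-k|y|\big)\leq v_k\leq|y|\big(x-k\max(1,|y|)\big).
\]
So $\Om'=\{y<0,\ v_k>0\}$ is contained in $\Om$, and $v_k$ vanishes on $\partial\Om'$. Moreover $v_k\geq x(x-2k)/(4k)$ along $y=-x/(2k)$. Lemma \ref{L.lift}(A) gives the required extension.

(A) Only the half-plane remains. After a rotation it is $\{y>y_0\}$, and the solution $v=-x(y-y_0)$ vanishes on its boundary. Take the approximating sequence on half-disks with data $v$ on the arcs. It satisfies $|u_n-v|\leq\sup|\varphi|$, and so does its limit.
\end{proof}

\subsection{Non Uniqueness for Unbounded Data}

\begin{theo}\label{T.collin}
On every unbounded convex domain $\Om\neq\R^2$, there is a continuous function on $\partial\Om$ having a continuum of minimal extensions. It can be chosen smooth if $\partial\Om$ is smooth.
\end{theo}

\begin{proof}
If $\Om$ contains a wedge, the zero function will do, by Theorem \ref{T.unique}. Otherwise we put $\Om$ in normal position and construct $\varphi$ by induction. We describe the construction at the end $x\to+\infty$. On a strip it is carried out at both ends at the same time, and $|\gamma_n|$ below is the length of one component.

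Let $n$ be large, and let $\varphi$ be given on $\partial\Om\cap\overline{\Om_n}$, continuous and zero near $|x|=n$. Let $\Gamma$ be the union of the two arcs of $\partial\Om$ over $n\leq x\leq n+1$, and let $d=|\gamma_n|$.

\medskip

\noindent{\bf Claim.} {\em Given $\eps>0$, one can prolong $\varphi$ to $\Gamma$ by a function vanishing near the endpoints of $\Gamma$, and choose $M>0$, with the following property. Let $v^\pm$ be the extensions over $\Om_{n+1}$ with data $\varphi$ on $\partial\Om$ and $\pm M$ on $\gamma_{n+1}$. Their fluxes $F^\pm$ out of $\Om_n$ through $\gamma_n$ satisfy $\pm F^\pm\geq d-\eps$.}

On each arc of $\Gamma$, starting from $x=n$, mark as many consecutive points as possible with chords of a small length $\ell<d$. Both coordinates are monotone along each arc. So marked points on the same arc are at distance at least $\ell$, and points on different arcs are at distance at least $d$. Give the marked points of each arc the values $0,\ell,0,\ell,\dots$, and then subtract $\pm(d-\ell)$ on the upper arc. This defines two $1$-Lipschitz functions $z^\pm$ on a finite set. We extend them to $1$-Lipschitz functions on $\R^2$, and denote their fluxes by $\lambda^\pm$. The flux of $z^\pm$ out of $\Om_n$ through $\gamma_n$ is $\pm(d-\ell)$.

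On a subarc between consecutive marked points, $\lambda^+$ and $\lambda^-$ have the same mass, equal to $\ell$ or $-\ell$. Let $g=2$ or $g=-2$ on that subarc accordingly, and $g=0$ on the rest of $\Gamma$. The inscribed polygonal length tends to $|\Gamma|$ as $\ell\to0$. Hence the quantities
\[
e^\pm=\int_\Gamma|g\mp1|\,ds-\int_\Gamma(g\mp1)\,d\lambda^\pm
\]
tend to $0$. Fix $\ell$ with $\ell+e^\pm<\eps/2$. This inequality persists when $g$ is replaced by an $L^1$ close continuous function (smooth if $\partial\Om$ is smooth) vanishing near the endpoints. We set $\varphi=Mg$ on $\Gamma$.

Let $v=v^\pm$ and $X'=(-z^\pm_y,z^\pm_x)$. Since $|X'|\leq1$, we have $(X_v-X')\cdot Gv\geq-1$, and so $(X_v-X')\cdot\nabla v\geq-1-2r$. Apply \eqref{stokes} on $Q=\Om\cap\{n-1<x<n+1\}$, with $\chi=v$. On $\partial Q\cap\{x\leq n\}$, $v$ is bounded independently of $M$, by Lemma \ref{L.height}. Writing $\lambda=\lambda_v-\lambda^\pm$, we get
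\[
\int_\Gamma g\,d\lambda\pm\lambda(\gamma_{n+1})\geq-\frac CM,
\]
with $C$ independent of $M$. Conservation of flux gives $\lambda(\Gamma)+\lambda(\gamma_{n+1})=F^\pm\mp(d-\ell)$. Therefore
\[
\pm F^\pm\geq d-\ell-\int_\Gamma(g\mp1)\,d\lambda-\frac CM\geq d-\ell-e^\pm-\frac CM .
\]
The Claim follows for $M$ large.

\medskip

Now let $u^\pm$ be minimal extensions over $\Om_n$ of data equal to $\varphi$ on $\partial\Om$ and constant on $\gamma_n$. Assume that $u^+(P_0)-u^-(P_0)>\kappa>0$ at a fixed point $P_0$. Apply the Claim with $\eps=1/j$, and call the solutions $v_j^\pm$. By Lemma \ref{L.height} and the proof of Lemma \ref{L.compact}, a subsequence converges on $\Om_n$ to solutions $v^\pm_\infty$ with the values $\varphi$ on $\partial\Om\cap\{|x|<n\}$. Formulas \eqref{mono} and \eqref{stokes}, with $\chi=\min\{(u^+-v_j^+)_+,1\}$, give
\[
\int_{\{0<u^+-v_j^+<1\}}|X_{u^+}-X_{v_j^+}|^2\leq\int_{\gamma_n}\big(ds-d\lambda_{v_j^+}\big)\longrightarrow0 .
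\]
So $\min\{(u^+-v_\infty^+)_+,1\}$ is constant on $\Om_n$. It vanishes on $\partial\Om$, hence $v_\infty^+\geq u^+$. In the same way $v_\infty^-\leq u^-$. Thus $v_j^+(P_0)-v_j^-(P_0)>\kappa$ for some $j$, and we have passed from $\Om_n$ to $\Om_{n+1}$ with the same $\kappa$.

To start the induction, take $\varphi=0$ and the data $\pm1$ on $\gamma_n$. We obtain a function $\varphi$ on $\partial\Om$ and two approximating sequences whose values at $P_0$ differ by more than $\kappa$. Lemmas \ref{L.compact} and \ref{L.lift}(B) complete the proof.
\end{proof}

\end{document}
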